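\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal}
\def\XX{\mathbf{X}}
\def\KK{\mathbf{K}}
\def\one{\mathbf{1}}
\let\emptyset\varnothing
\let\eps\varepsilon

\begin{document}

\title{On the stability of the Lov\'asz--Kneser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How sparse can a random subgraph of a Kneser graph be if it is to need as many colours as the whole graph? For $K(2r+d,r)$ with $d$ fixed, we show that the threshold for the edge probability is $1/r$, up to a polylogarithmic factor. We also locate the threshold for every smaller value of the chromatic number down to three: if edges are kept with probability $r^{-\alpha}$, where $0<\alpha<d$ is not an integer, then with high probability the chromatic number is exactly $d+2-\lfloor\alpha\rfloor$.
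\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behaviour of Lov\'asz's theorem on Kneser graphs under random deletion of edges. Write $S^{(r)}$ for the family of $r$-element subsets of a set $S$, and let $[n]=\{1,\dots,n\}$. The \emph{Kneser graph} $K(n,r)$ has vertex set $[n]^{(r)}$, with an edge between any two disjoint sets. Two classical theorems describe this graph when $n\ge 2r$. Erd\H{o}s, Ko and Rado~\cite{EKR} proved that its independence number is $\binom{n-1}{r-1}$, and Lov\'asz~\cite{Lovasz}, settling Kneser's conjecture by a topological argument, proved that its chromatic number is $n-2r+2$.

Let $K_p(n,r)$ be the random spanning subgraph of $K(n,r)$ in which the edges are present independently with probability $p$. Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} asked when the Erd\H{o}s--Ko--Rado theorem holds exactly in $K_p(n,r)$, and found the sharp threshold for $r=o(n^{1/3})$. Their question now has a complete answer. After work of Balogh, Bollob\'as and Narayanan~\cite{BBN}, Das and Tran~\cite{DT}, and Devlin and Kahn~\cite{DK}, the sharp threshold was determined for all $n>2r$ by Balogh, Krueger and Luo~\cite{BKL}, whose hitting time conjecture was recently settled by Yang~\cite{Yang}.

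The study of the chromatic number of $K_p(n,r)$ was begun by Kupavskii~\cite{Kup1}, who showed that it is often within a small constant of $n-2r+2$. His bounds were improved by Alishahi and Hajiabolhassan~\cite{AH}, by Kupavskii~\cite{Kup2}, and by Kiselev and Kupavskii~\cite{KK}. The last of these papers shows that $\chi(K_{1/2}(n,r))\ge n-2r-10$ with high probability once $r\ge(1+\eps)\log_2\log_2n$. When $d=n-2r$ is fixed, the main theorem of~\cite{Kup1} gives $\chi(K_p(n,r))\ge d+2-2\ell$ if $p$ is at least a large multiple of $r^{-\ell}$, for each integer $1\le \ell<d/2$. Thresholds for colouring random Borsuk graphs, which are geometric relatives of these graphs, are studied in~\cite{AIMS}.

All these lower bounds for $\chi(K_p(n,r))$ lose at least two colours, and Kupavskii~\cite[Problem~1]{Kup1} asked whether Lov\'asz's theorem can hold exactly when $p=1/2$. We consider the corresponding question for general $p$.

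\begin{problem}\label{prob:main}
For which $p$ is $\chi(K_p(n,r))=n-2r+2$ with high probability, and what is the chromatic number for smaller $p$?
\end{problem}

The usual approach is to find a large monochromatic complete bipartite graph in every colouring with too few colours. This cannot give the exact answer. If $n=2r+d$, give the sets with least element $i$ the colour $i$ for each $i\le d$, and give all other sets one further colour. Only $d+1$ colours have been used, and yet the monochromatic edges form a matching.

We solve Problem~\ref{prob:main} for every fixed $d$, up to a polylogarithmic factor in $p$. For $1\le j\le d$, put
\[
p_j(r)=\binom{r+j}{j}^{-1}=(1+o(1))\frac{j!}{r^j}.
\]
This is the reciprocal of the degree of $K(2r+j,r)$, which is the graph that remains when $d-j$ colours have been used as above. Our main result says that this construction accounts for the whole evolution of the chromatic number.

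\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $C=O(d^2)$ with the following property. Fix $1\le j\le d$ and $\eps>0$, and let $n=2r+d$. Then, as $r\to\infty$,
\[
\P\bigl(\chi(K_p(n,r))\ge d+3-j\bigr)\to
\begin{cases}
1&\text{if } p\ge(\log r)^C\,p_j(r),\\
0&\text{if } p\le(1-\eps)\,p_j(r).
\end{cases}
\]
In particular, with high probability Lov\'asz's theorem holds exactly in $K_p(n,r)$ when $p\ge(\log r)^C/r$, and fails when $p\le(1-\eps)/r$.
\end{theorem}

\begin{corollary}
Fix $d\ge 1$ and a non-integer $\alpha\in(0,d)$, and let $p=r^{-\alpha}$. Then $\chi(K_p(2r+d,r))=d+2-\lfloor\alpha\rfloor$ with high probability.
\end{corollary}

Thus the two classical theorems are stable to very different degrees. For fixed $d\ge 2$, the threshold in~\cite{BKL} has order $r^{1-d}$. If $d\ge3$, then just above this threshold $K_p(n,r)$ has the independence number of $K(n,r)$, but is $4$-colourable.

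Our method also gives a deterministic strengthening of Lov\'asz's theorem. The construction above, with $d-j$ in place of $d$, shows that it is best possible up to the logarithmic factor.

\begin{theorem}\label{thm:det}
For every $d\ge1$ there is a constant $C$ such that, for $1\le j\le d$ and all large $r$, every colouring of the vertices of $K(2r+d,r)$ with $d+1-j$ colours has a monochromatic subgraph of minimum degree at least $r^j/(\log r)^C$.
\end{theorem}

The main new ingredient is a form of the Borsuk--Ulam theorem that survives the removal of an arbitrary `locally sparse' family of cells (Lemma~\ref{lem:avoid}). We use it to show that a colouring with too few colours has either a dense monochromatic subgraph or a large part that is a rigid copy of the construction above. The random graph rules out both.

Section~\ref{sec:prelim} contains notation and standard tools. In Section~\ref{sec:upper} we prove the first statement of Theorem~\ref{thm:main}, together with Theorem~\ref{thm:det}. The second statement is much easier and is proved in Section~\ref{sec:lower}. Section~\ref{sec:conc} discusses what remains open.

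\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $d$ is fixed, $n=2r+d$ is large, and $G=K(n,r)$. Implied constants depend only on $d$. Note that $G$ has at most $2^n$ vertices and maximum degree at most $n^d$. Colourings are vertex colourings and need not be proper. Neighbours, distances and monochromatic edges always refer to $G$. We fix
\[
\delta=\frac1{16(d+1)^3},\qquad \theta=(\log n)^{-2(d+1)(d+2)-2}.
\]

A \emph{cube} is a pair $(S,T)$ of disjoint subsets of $[n]$. We identify it with the face of $[-1,1]^n$ on which the coordinates in $S$ equal $1$ and those in $T$ equal $-1$. Its \emph{free set} is $Y=[n]\setminus(S\cup T)$, its dimension is $|Y|$, and its faces are the cubes $(S',T')$ with $S\subset S'$ and $T\subset T'$, including itself. The \emph{distance} between two cubes is the number of points whose status (in $S$, in $T$, or free) differs.

A \emph{cell} is a cube with $|S|,|T|\ge r$. The cells form a cubical complex $\XX$ of dimension $d$, which is a version of the box complex of $G$; see~\cite{Mat}. The antipodal map $\nu(S,T)=(T,S)$ acts freely on $\XX$, and we call a family of cells \emph{symmetric} if it is invariant under $\nu$. The \emph{shape} of a cell is $(|S|,|T|)$. There are $O(1)$ shapes, and they correspond to the orbits of the permutations of $[n]$. For a non-negative function $f$ on cells, $\|f\|$ denotes the largest, over all shapes, of the average of $f$ on the cells of that shape.

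Chains and homology have coefficients in $\mathbb F_2$, and we identify a chain with its set of cells.

\subsection{Estimates}
We need the following standard forms of the Chernoff and Azuma--Hoeffding inequalities, and the usual bound on the number of connected sets.

\begin{proposition}\label{prop:chernoff}
Let $X$ be binomial and let $x>0$. If $\E X\ge x$, then $\P(X\le x/2)\le e^{-x/8}$. If $\E X\le x/4$, then $\P(X\ge x/2)\le e^{-x/12}$.\qed
\end{proposition}

\begin{proposition}\label{prop:azuma}
Let $W_1,\dots,W_b$ take values in $[0,1]$, and suppose that each has conditional expectation at least $2\gamma>0$ given its predecessors. Then $\P(\sum_i W_i<\gamma b)\le e^{-\gamma^2b/2}$.\qed
\end{proposition}

\begin{proposition}\label{prop:connected}
In a graph of maximum degree at most $\Delta$, each vertex lies in at most $(e\Delta)^s$ connected sets of $s$ vertices.\qed
\end{proposition}

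\subsection{Topological facts}
The next two propositions are also standard, but we include their short proofs. For a cube $Q$, let $\XX[Q]$ be the complex of all cells contained in $Q$.

\begin{proposition}\label{prop:acyclic}
If $\XX[Q]$ is non-empty, then its reduced homology vanishes in every dimension $i\le d-1$.
\end{proposition}

\begin{proof}
Let $X^+$ be the set of points of $Q$ with at least $r$ coordinates equal to $1$, and define $X^-$ in the same way with $-1$. Then $\XX[Q]=X^+\cap X^-$. The complex $X^+$ is star-shaped about the vertex of $Q$ whose free coordinates are all $1$, so it is contractible, as is $X^-$. A face $(S,T)$ of $Q$ of dimension at most $d+1$ has $|S|+|T|\ge2r-1$, and so lies in $X^+\cup X^-$. Hence the reduced homology of $X^+\cup X^-$ vanishes up to dimension $d$, and the Mayer--Vietoris sequence gives the result.
\end{proof}

An \emph{$m$-tower} is a sequence $z_0,\dots,z_m$, where $z_i$ is an $i$-chain, $z_0$ is a single vertex, and $\partial z_i=z_{i-1}+\nu z_{i-1}$ for $1\le i\le m$. The alternating chains below go back to Ky Fan~\cite{Fan}, and the second part is the chain-level form of the Borsuk--Ulam theorem; compare~\cite{Ziegler}.

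\begin{proposition}\label{prop:tower}
The complex $\XX$ contains a $d$-tower with $O(n^d)$ cells. If a symmetric subcomplex $\Gamma$ of $\XX$ contains an $m$-tower, where $m\ge1$, then there is no continuous odd map $\Gamma\to\R^m\setminus\{0\}$.
\end{proposition}

\begin{proof}
For $Y\subset[n]$ with $|Y|\le d$, give the points outside $Y$ the signs $+,-,+,\dots$ in increasing order. This defines a cell $\sigma_Y$ with free set $Y$. Let $z_i=\sum_{|Y|=i}\sigma_Y$. The coefficient of an $(i-1)$-cell in $\partial z_i$ counts the entries of its sign sequence whose deletion leaves $+,-,+,\dots$. There is one such entry if the sequence alternates, starting with either sign, and there are zero or two otherwise. So $\partial z_i=z_{i-1}+\nu z_{i-1}$.

Now suppose that $\Gamma$ contains an $m$-tower and has an odd map to $\R^m\setminus\{0\}$, and hence to the sphere $S^{m-1}$. Give this sphere its cell structure with two antipodal cells in each dimension. Since $\nu$ acts freely, we may assume that the map is cellular. By induction on $i$, the image of $z_i$ consists of exactly one of the two $i$-cells for each $i\le m-1$. Thus the image of $\partial z_m$ is non-zero, which is impossible since the image of $z_m$ is zero.
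\end{proof}

\section{Upper bound for the critical thresholds}\label{sec:upper}

The argument has three steps. We first show that a tower can be moved off any sufficiently sparse family of cells. We then describe the cells at which a colouring fails to give an odd map. Finally, we show that these cells are sparse if the colouring is proper for $K_p(n,r)$.

\subsection{Avoiding light families}
Call a family $\C B$ of cells of one shape \emph{light} if, possibly after replacing $\C B$ by $\nu\C B$, there are $s\in\{r-1,r\}$ and weights $w(\sigma,E)\in[0,1]$, defined for all cells $\sigma=(S,T)$ of that shape and all $E\in S^{(s)}$, with the following properties.
\begin{enumerate}[(L1)]
\item For every $\sigma=(S,T)\in\C B$, the average of $w(\sigma,E)$ over $E\in S^{(s)}$ is at least $\delta$.
\item For all disjoint $Y$ and $E$ of the appropriate sizes, the average of $w(\sigma,E)$ over the cells $\sigma=(S,T)$ of that shape with free set $Y$ and with $E\subset S$ is at most $\theta$.
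\end{enumerate}

\begin{lemma}\label{lem:avoid}
Let $\C B$ be a symmetric union of $O(1)$ light families. Then the cells of $\XX$ with no face in $\C B$ form a complex containing a $d$-tower.
\end{lemma}

A light family may have density $\theta$, so a random copy of the tower in Proposition~\ref{prop:tower} may meet it many times. It may also contain every cell at a given small distance from some cell. We get around both difficulties by moving each cell of the tower a polylogarithmic distance in a random direction of its own.

A \emph{$t$-shuffle} is a uniformly random sequence $u_1,v_1,\dots,u_t,v_t$ of distinct points of $[n]$. We write $g_l$ for the transposition of $u_l$ and $v_l$, and $\rho$ both for the shuffle and for the permutation $g_t\cdots g_1$. For a function $f$ on cells, let $P_tf(\sigma)=\E f(\rho\sigma)$.

\begin{lemma}\label{lem:shuffle}
There is $c_0=c_0(d)>0$ such that if $\C B$ is light and $\log n\le t\le\sqrt n$, then $P_t\one_{\C B}\le O(\theta)+\xi$ pointwise, for some $\xi\ge0$ with $\|\xi\|\le e^{-c_0t}$.
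\end{lemma}

\begin{proof}
As $P_t$ commutes with $\nu$, we may assume that $\C B$ itself satisfies (L1) and (L2). Let $a=|S|-s\le d+1$, where $(S,T)$ has the relevant shape. If $a=0$, then (L2) says that all weights are at most $\theta<\delta$, so $\C B$ is empty. Assume that $a\ge1$, and fix $b=\lfloor t/a\rfloor$ disjoint blocks $I\subset[t]$ of size $a$.

Given a cell $\sigma_0=(S_0,T_0)$ of the relevant shape, write $\sigma=(S,T)=\rho\sigma_0$. For each block $I$, put $V_I=\{v_l:l\in I\}$ and
\[
W_I=\begin{cases}w(\sigma,S\setminus V_I)&\text{if $v_l\in S$ and $u_l\in T$ for all $l\in I$},\\0&\text{otherwise.}\end{cases}
\]
Let $W=\sum_IW_I$ and $\gamma=\delta/(2\cdot5^{d+1})$. We estimate $W$ twice, once with $\sigma_0$ fixed and once with $\sigma$ fixed.

First fix $\sigma_0$ and a block $I$. The variable $W_I$ vanishes unless $u_l\in S_0$ and $v_l\in T_0$ for all $l\in I$. Condition on this event and on all points of the shuffle outside $V_I$. This determines both $E=S\setminus V_I$ and the free set $Y$ of $\sigma$. The set $V_I$ is then a uniformly random $a$-subset of the unused points of $T_0$. There are at least $|T_0|-2t$ such points, and they all lie in $[n]\setminus(Y\cup E)$, which has $|T_0|+a$ points. By (L2),
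\[
\E W_I\le\theta\binom{|T_0|+a}{a}\Big/\binom{|T_0|-2t}{a}\le2\theta.
\]
Hence $\P(W\ge\gamma b)\le2\theta/\gamma$, and so $P_t\one_{\C B}(\sigma_0)\le2\theta/\gamma+\xi(\sigma_0)$, where
\[
\xi(\sigma_0)=\P(\rho\sigma_0\in\C B\text{ and }W<\gamma b).
\]

Now choose $\sigma_0$ uniformly among the cells of its shape, so that $\sigma$ is independent of the shuffle. Condition on a value $\sigma\in\C B$ and reveal the blocks in turn. Given the earlier blocks, the $2a$ points of a block are within total variation distance $o(1)$ of independent uniform points. Since $|S|$ and $|T|$ are $n/2+O(1)$, property (L1) shows that $W_I$ has conditional expectation at least $4^{-a}\delta-o(1)\ge2\gamma$. Proposition~\ref{prop:azuma} gives $\|\xi\|\le e^{-\gamma^2b/2}$, as required.
\end{proof}

The use of random fillings in the next proof is in the spirit of Gromov's work on expansion of complexes~\cite{Gromov}.

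\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Let $L=\lceil\log n\rceil$, put $t_i=L^{2i+2}$ for $-1\le i\le d$, and let $M=t_0t_1\cdots t_d$. Then $M=L^{(d+1)(d+2)}$, so $M^2\theta=o(1)$.

\medskip
\textbf{Step 1: Homotopies.}
For a transposition $g$ and a cell $\tau$, let $\tau^g$ be the cube obtained from $\tau$ by making both points of $g$ free. It contains $\tau$ and $g\tau$. There is a linear map $h_g$, sending $i$-chains of $\XX$ to $(i+1)$-chains for $i\le d-1$ and commuting with $\nu$, such that
\[
h_g\tau\subset\XX[\tau^g]\qquad\text{and}\qquad\partial h_g+h_g\partial=1+g.
\]
Indeed, once $h_g$ has been defined in lower dimensions, $\tau+g\tau+h_g\partial\tau$ is a reduced cycle in $\XX[\tau^g]$. By Proposition~\ref{prop:acyclic} it is the boundary of a chain there, which we take as $h_g\tau$. We do this for one cell in each antipodal pair and extend by symmetry.

For a $t$-shuffle $\rho$, put $h_\rho=\sum_{l=1}^th_{g_l}g_{l-1}\cdots g_1$. The sum telescopes to give
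\begin{equation}\label{eq:homotopy}
\partial h_\rho+h_\rho\partial=1+\rho.
\end{equation}
Let $N_\rho(\tau)$ be the set of cells contained in at least one of the cubes $(g_{l-1}\cdots g_1\tau)^{g_l}$ with $1\le l\le t$. This set contains $\tau$ and, when $h_\rho\tau$ is defined, all its cells. It has at most $3^{d+2}t$ members, all within distance $2t+d$ of $\tau$.

\medskip
\textbf{Step 2: Potentials.}
Define operators $F$ and $R_t$ by
\[
Ff(\tau)=\sum_{\tau'\text{ a face of }\tau}f(\tau'),\qquad R_tf(\tau)=\E\sum_{\tau'\in N_\rho(\tau)}f(\tau'),
\]
where $\rho$ is a $t$-shuffle. Both commute with $\nu$ and with all permutations of $[n]$, and hence with every $P_{t'}$. On non-negative functions, $F$ and $R_t$ increase the maximum by factors of at most $3^d$ and $3^{d+2}t$ respectively. By invariance under permutations, the same holds for $\|\cdot\|$.

Put $\beta_d=F\one_{\C B}$, and $\beta_{i-1}=R_{t_i}\beta_i$ for $i=d,\dots,1$. These functions are invariant under $\nu$, and $\beta_0\ge\dots\ge\beta_d$. By Lemma~\ref{lem:shuffle},
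\[
P_{t_i}\beta_i=R_{t_{i+1}}\cdots R_{t_d}FP_{t_i}\one_{\C B}\le O(M\theta)+\xi_i,
\]
where $\xi_i\ge0$ and $\|\xi_i\|=O(Me^{-c_0t_i})$. Call a cell \emph{$i$-exceptional} if $\xi_i$ exceeds $\theta$ there. In each shape, the proportion of such cells is $O(M\theta^{-1}e^{-c_0t_i})$.

Take the tower of Proposition~\ref{prop:tower}, and let $\KK$ be the symmetric complex that it generates. Apply a uniformly random permutation of $[n]$ to both. The probability that some cell of $\KK$ is within distance $3t_{i-1}$ of an $i$-exceptional cell is at most
\[
O(n^d)\,(2n+1)^{3t_{i-1}}\,M\theta^{-1}e^{-c_0t_i}=o(1),
\]
because $t_i=L^2t_{i-1}$. We may therefore assume that this happens for no $0\le i\le d$.

\medskip
\textbf{Step 3: Moving the tower.}
By induction on dimension, we define linear maps $\varphi$ and $H$ from chains of $\KK$ to chains of $\XX$, commuting with $\nu$, such that
\begin{equation}\label{eq:chain}
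\partial\varphi=\varphi\partial\qquad\text{and}\qquad\partial H+H\partial=1+\varphi.
\end{equation}
The map $\varphi$ preserves dimension, while $H$ raises it by one and is defined only in dimensions below $d$. For an $i$-cell $\sigma$ of $\KK$, we shall choose a $t_i$-shuffle $\rho$, the same for $\sigma$ and $\nu\sigma$, and set
\[
f_\sigma=\sigma+H\partial\sigma,\qquad
\varphi\sigma=\rho f_\sigma+h_\rho\varphi\partial\sigma,\qquad
H\sigma=h_\rho f_\sigma,
\]
omitting the last definition when $i=d$. For $i=0$ we have $\partial\sigma=0$, so $\varphi\sigma$ is the single vertex $\rho\sigma$.

Whichever shuffles are chosen, \eqref{eq:chain} in dimension $i-1$ gives $\partial f_\sigma=\varphi\partial\sigma$. Then \eqref{eq:homotopy} gives
\begin{align*}
\partial\varphi\sigma&=\rho\varphi\partial\sigma+(1+\rho)\varphi\partial\sigma=\varphi\partial\sigma,\\
\partial H\sigma&=(1+\rho)f_\sigma+h_\rho\varphi\partial\sigma=\sigma+H\partial\sigma+\varphi\sigma,
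\end{align*}
which is \eqref{eq:chain} in dimension $i$. By induction and the bounds in Step~1, the chain $f_\sigma$ has $O(t_0\cdots t_{i-1})=O(M)$ cells, all within distance $3t_{i-1}$ of $\sigma$. In particular, none of them is $i$-exceptional.

It remains to choose $\rho$. Let $\psi(\sigma)=\sum_{\tau\in\varphi\sigma}\beta_i(\tau)$. With the lower-dimensional choices fixed and $\rho$ random, we have
\[
\E\psi(\sigma)\le\sum_{\tau\in f_\sigma}P_{t_i}\beta_i(\tau)+\sum_{\sigma'\in\partial\sigma}\ \sum_{\tau\in\varphi\sigma'}R_{t_i}\beta_i(\tau)\le O(M^2\theta)+\sum_{\sigma'\in\partial\sigma}\psi(\sigma').
\]
Choose $\rho$ so that $\psi(\sigma)$ is at most its expectation. As $\sigma$ has at most $2d$ facets, induction gives $\psi(\sigma)=O(M^2\theta)<1$ for every cell of $\KK$. Since $\beta_i(\tau)$ is at least the number of faces of $\tau$ in $\C B$, no cell of $\varphi\sigma$ has such a face. The image of our tower under $\varphi$ is the required tower.
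\end{proof}

\subsection{From colourings to odd maps}
Let $c$ be a colouring of $G$ with colour set $[q]$, where $2\le q\le d+1$, and put $m=q-1$. Call a cell $(S,T)$ \emph{dirty} if $c(A)=c(B)$ for at least a $2\delta$ proportion of the pairs $(A,B)\in S^{(r)}\times T^{(r)}$.

Let $(S,T)$ be an $m$-cell with free set $\{y_1<\dots<y_m\}$. A \emph{frame} of this cell is a quadruple
\[
(A,B,U,V)\in S^{(r)}\times T^{(r)}\times S^{(r-1)}\times T^{(r-1)}.
\]
A \emph{pattern} is an ordering $(\kappa_0,\dots,\kappa_m)$ of the colours. The frame \emph{follows} the pattern if
\[
c(A)=c(B)=\kappa_0\quad\text{and}\quad c(U\cup\{y_i\})=c(V\cup\{y_i\})=\kappa_i\quad\text{for }1\le i\le m.
\]
The cell is \emph{rigid} if there is a pattern that at least half of its frames follow. The dirty cells form a symmetric family, as do the rigid cells.

In the next lemma we label each set by its most popular colour, as in~\cite{Kup1}.

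\begin{lemma}\label{lem:extend}
Let $\Gamma$ be a symmetric subcomplex of $\XX$ of dimension at most $m$. Suppose that no cell of $\Gamma$ of dimension less than $m$ is dirty, and that no $m$-cell of $\Gamma$ is both dirty and rigid. Then there is a continuous odd map $\Gamma\to\R^m\setminus\{0\}$.
\end{lemma}

\begin{proof}
For each set $S$ with $|S|\ge r$, fix a most frequent colour $\hat c(S)$ on $S^{(r)}$. If $(S,T)$ is not dirty, then $\hat c(S)\ne\hat c(T)$, since $q^{-2}\ge2\delta$. Let $e_1,\dots,e_q$ be the standard basis of $\R^q$, and identify $\R^m$ with the subspace of vectors whose coordinates sum to zero.

Define a map $f$ on the $(m-1)$-skeleton of $\Gamma$ by sending the barycentre of $(S,T)$ to $e_{\hat c(S)}-e_{\hat c(T)}$, and extending linearly over the barycentric subdivision. This map is odd. A simplex of the subdivision corresponds to cells $(S_i,T_i)$ with $S_0\subset S_1\subset\cdots$ and $T_0\subset T_1\subset\cdots$. Every pair $(S_i,T_{i'})$ is a face of $(S_0,T_0)$, so $\hat c(S_i)\ne\hat c(T_{i'})$. Hence $f$ has no zero.

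It suffices to show that, for each $m$-cell $\sigma=(S,T)$ of $\Gamma$, the restriction of $f$ to the boundary of $\sigma$ is null-homotopic in $\R^m\setminus\{0\}$. We can then extend $f$ over one cell of each antipodal pair, and over the other by oddness.

Let $Y$ be the free set of $\sigma$. For $I\subset Y$, write $\lambda(I)=\hat c(S\cup I)$ and $\mu(I)=\hat c(T\cup I)$. Then
\begin{equation}\label{eq:labels}
\lambda(I)\ne\mu(J)\quad\text{whenever $I$ and $J$ are disjoint and not both empty.}
\end{equation}
Let $x_I$ be the average of the vectors $e_{\lambda(\{y\})}$ over $y\in I$, with $x_\emptyset=e_{\lambda(\emptyset)}$, and define $x'_J$ in the same way from $\mu$. Let $f'$ be the piecewise linear map on the boundary of $\sigma$ that sends the barycentre of $(S\cup I,T\cup J)$ to $x_I-x'_J$.

Consider a simplex of the boundary, given by pairs $(I_0,J_0)\subset\dots\subset(I_l,J_l)$. On this simplex, any convex combination of $f$ and $f'$ is a difference of two probability vectors. The first is supported on colours $\lambda(I)$ with $I\subset I_l$, and the second on colours $\mu(J)$ with $J\subset J_l$. Here $I=\emptyset$ occurs only if $I_0=\emptyset$, and $J=\emptyset$ only if $J_0=\emptyset$. As $I_0$ and $J_0$ are not both empty, the two supports are disjoint by~\eqref{eq:labels}. So $f$ and $f'$ are homotopic in $\R^m\setminus\{0\}$, and it is enough to find a ray from the origin that $f'$ misses.

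If $\lambda(\emptyset)\ne\mu(\emptyset)$, then the coordinate $\lambda(\emptyset)$ of $f'$ is never negative, and such a ray exists. Suppose, then, that $\lambda(\emptyset)=\mu(\emptyset)=\kappa_0$, so that $\sigma$ is dirty. Let $x$ have the entry $-m$ in coordinate $\kappa_0$ and $1$ elsewhere, and assume that $f'$ meets the rays through both $x$ and $-x$. The first of these shows that each of the $m$ colours other than $\kappa_0$ is $\lambda(\{y\})$ for some $y\in Y$, and the second shows the same for $\mu$. Both maps are therefore bijections from $Y$ to these colours. By~\eqref{eq:labels} they are equal, say $\lambda(\{y_i\})=\mu(\{y_i\})=\kappa_i$.

If a cell $(S',T')$ is not dirty, then the colour $\hat c(T')$ appears on at most a $2q\delta$ proportion of $S'^{(r)}$. Apply this to the faces $(S,T\cup\{y_i\})$, $(S\cup\{y_i\},T)$ and $(S\cup\{y_i\},T\cup\{y_{i'}\})$ with $i\ne i'$. We find that all but a $2q^2\delta$ proportion of $S^{(r)}$ has colour $\kappa_0$, and all but a $2q^2\delta$ proportion of $(S\cup\{y_i\})^{(r)}$ has colour $\kappa_i$. The same holds for $T$. At least half of the members of $(S\cup\{y_i\})^{(r)}$ contain $y_i$, so the proportion of frames that do not follow $(\kappa_0,\dots,\kappa_m)$ is at most
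\[
4q^2\delta+8mq^2\delta\le8q^3\delta\le1/2.
\]
Thus $\sigma$ is both dirty and rigid, a contradiction.
\end{proof}

We next give conditions under which the dirty and rigid cells are light. Fix $1\le j\le d$ and put
\[
D=\theta r^j/j!.
\]

\begin{lemma}\label{lem:dirty}
If $c$ has no monochromatic subgraph of minimum degree at least $D$, then the dirty cells of dimension at most $d-j$ form a union of $O(1)$ light families.
\end{lemma}

\begin{proof}
By repeatedly removing a vertex of least monochromatic degree, orient the monochromatic edges so that every out-degree is less than $D$. For a cell $\sigma=(S,T)$ and $A\in S^{(r)}$, let $w(\sigma,A)$ be the proportion of $T^{(r)}$ consisting of out-neighbours of $A$. If $\sigma$ is dirty, then $\sigma$ or $\nu\sigma$ satisfies the inequality in (L1).

To check (L2), fix a shape of dimension at most $d-j$, and fix $Y$ and $A$. Choose $\sigma=(S,T)$ uniformly subject to having this shape, free set $Y$ and $A\subset S$, and then choose $B\in T^{(r)}$ uniformly. By symmetry, $B$ is a uniformly random $r$-subset of $[n]\setminus(Y\cup A)$, which has at least $r+j$ points. The average of $w(\sigma,A)$ is therefore at most $D/\binom{r+j}{j}\le\theta$.
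\end{proof}

Call a connected set $Z$ of vertices of $G$ \emph{frozen} if
\begin{enumerate}[(F1)]
\item every vertex of $Z$ has at least $D$ neighbours in $Z$ of each colour other than its own,
\item $Z$ spans at least $\theta|Z|/(2q)$ monochromatic edges, and
\item $|Z|\ge D^2/2$.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
Let $q=d+2-j$. If $c$ has no frozen set, then the rigid cells form a union of $O(1)$ light families.
\end{lemma}

\begin{proof}
Fix a shape of dimension $m=d+1-j$ and a pattern $(\kappa_0,\dots,\kappa_m)$. Let $\C R$ be the family of cells of this shape in which at least half of the frames follow the pattern. It suffices to write $\C R$ as a union of four light families.

For each $m$-set $Y$, consider all \emph{framed cells over $Y$}, that is, all pairs consisting of a cell of our shape with free set $Y$ and one of its frames. We refer to the four entries of a frame as its \emph{slots}. Start with the framed cells in which the cell lies in $\C R$ and the frame follows the pattern, and repeat the following operation for as long as possible. Find a slot and a set $E$ such that the surviving framed cells with $E$ in this slot form a positive proportion, less than $\theta$, of \emph{all} framed cells over $Y$ with $E$ in this slot. Delete these survivors, and charge them to the slot. Each pair of a slot and a set is used at most once.

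\medskip
\textbf{Case 1: Nothing survives, for every $Y$.}
Fix a slot. Among the frames of $\sigma$ with $E$ in this slot, let $w(\sigma,E)$ be the proportion charged to the slot. These weights satisfy (L2), after applying $\nu$ if the slot lies in $T$. Every cell of $\C R$ has at least half of its frames charged, so for one of the four slots its average weight is at least $1/8\ge\delta$. This gives the four light families.

\medskip
\textbf{Case 2: Something survives, for some $Y=\{y_1<\dots<y_m\}$.}
We shall find a frozen set. Let $X=[n]\setminus Y$, so that $|X|=2r+j-1$. Let $\C A\subset X^{(r)}$ and $\C U\subset X^{(r-1)}$ consist of the sets that occur in surviving frames.

Suppose that $E$ occurs in some slot of a surviving frame. At least a $\theta$ proportion of the framed cells with $E$ in that slot survive. In a uniformly random framed cell with $E$ in that slot, the two entries on the opposite side of the cell are, by symmetry, uniformly distributed on $(X\setminus E)^{(r)}$ and on $(X\setminus E)^{(r-1)}$. So at least a $\theta$ proportion of the former family lies in $\C A$, and at least a $\theta$ proportion of the latter lies in $\C U$. Explicitly:
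\begin{itemize}
\item each member of $\C A$ is disjoint from at least $\theta\binom{r+j-1}{j}\ge D$ members of $\C U$, and from at least one member of $\C A$;
\item each member of $\C U$ is disjoint from at least $\theta\binom{r+j}{j}\ge D$ members of $\C A$, and from at least $\theta\binom{r+j}{j+1}\ge D$ members of $\C U$.
\end{itemize}

Put $Z_0=\C A$ and $Z_i=\{U\cup\{y_i\}:U\in\C U\}$ for $1\le i\le m$. Every vertex of $Z_i$ has colour $\kappa_i$. Let $Z$ be a component of the subgraph of $G$ induced by $Z_0\cup\dots\cup Z_m$. Then (F1) holds.

For $i\ge 1$, counting the edges between $Z\cap Z_0$ and $Z\cap Z_i$ gives
\[
\theta\binom{r+j}{j}|Z\cap Z_i|\le\binom{r+j-1}{j}|Z\cap Z_0|.
\]
Hence $|Z\cap Z_0|\ge\theta|Z|/q$. Every vertex of $Z\cap Z_0$ has a neighbour in $Z\cap Z_0$, so (F2) follows.

Finally, fix $A\in Z\cap Z_0$. For each of the at least $D$ sets $U\in\C U$ disjoint from $A$, the set $J=X\setminus(A\cup U)$ has $j$ points, and $A\cup J$ contains at least $D$ members $A'$ of $\C A$. All of these lie in $Z$. Only $O(r^{j-1})\le D/2$ of them fail to contain $J$, and each of the others determines $J=A'\setminus A$, and hence $U$. This proves (F3). So $Z$ is frozen, and this case cannot occur.
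\end{proof}

\subsection{The random graph}
The set of monochromatic edges in a frozen set may be very sparse, so a union bound over all frozen sets is too wasteful. Instead, we encode a superset of each one by a small sample, in the manner of Sapozhenko's container method~\cite{Sap}.

\begin{lemma}\label{lem:random}
Let $q=d+2-j$ and $p\ge\theta^{-4}r^{-j}$. With high probability, no proper $q$-colouring of $K_p(n,r)$, regarded as a colouring of $G$, has a monochromatic subgraph of minimum degree at least $D$ or a frozen set.
\end{lemma}

\begin{proof}
Put $\eta=(\log n)^2/D<1$. The assumption on $p$ gives
\begin{equation}\label{eq:p}
\frac{p\theta D}{(\log n)^3}\to\infty\qquad\text{and}\qquad\frac{p\theta D^2}{n}\to\infty.
\end{equation}

A \emph{certificate} consists of a non-empty vertex set $\Phi$ that is connected in the third power of $G$, a $q$-colouring of $\Phi$, and a subset $F\subset\Phi$. Say that a vertex \emph{suggests} the colour $i$ if, for every colour $i'\ne i$, it has at least $\eta D/2$ neighbours of colour $i'$ in $F$. A certificate determines a partial colouring of $G$: the vertices of $\Phi$ keep their colours, and every other vertex that suggests a colour receives the least colour it suggests.

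By Proposition~\ref{prop:connected}, the number of certificates with $|\Phi|=s$ is at most
\[
2^n(en^{3d+1})^s(2q)^s\le e^{\Lambda(s)},\qquad\text{where }\Lambda(s)=n+(3d+2)s\log n.
\]
A partial colouring with at least $2\Lambda(s)/p$ monochromatic edges is proper for $K_p(n,r)$ with probability at most $e^{-2\Lambda(s)}$. Since $\sum_se^{-\Lambda(s)}=o(1)$, the following holds with high probability.
\begin{itemize}
\item[$(*)$] If the partial colouring determined by a certificate is proper for $K_p(n,r)$, then it has fewer than $2\Lambda(|\Phi|)/p$ monochromatic edges in $G$.
\end{itemize}
Assume $(*)$, and let $c$ be a proper $q$-colouring of $K_p(n,r)$.

Suppose first that $c$ has a monochromatic subgraph of minimum degree at least $D$. Let $\Phi$ be the vertex set of one of its components, coloured by $c$, and let $F=\emptyset$. Then $s=|\Phi|\ge D$, and there are at least $sD/2$ monochromatic edges. By~\eqref{eq:p}, this contradicts $(*)$.

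Suppose next that $Z$ is frozen. Form $F$ by including each vertex of $Z$ independently with probability $\eta$, and colour it by $c$. Call a vertex \emph{irregular} if, for some colour $i$, one of the following holds:
\begin{itemize}
\item it has at least $D$ neighbours of colour $i$ in $Z$, but fewer than $\eta D/2$ in $F$;
\item it has fewer than $D/4$ neighbours of colour $i$ in $Z$, but at least $\eta D/2$ in $F$.
\end{itemize}
Let $I$ be the set of irregular vertices. Only the at most $n^d|Z|$ vertices with a neighbour in $Z$ can be irregular, and by Proposition~\ref{prop:chernoff} each is irregular with probability at most $q\exp(-(\log n)^2/12)$. Thus $\E|I|\le\eta|Z|$, and we may fix $F$ so that $|F|+|I|\le2\eta|Z|$.

Let $W$ be the set of vertices $v\notin F\cup I$ that suggest some colour, and whose least suggested colour is not $c(v)$. Let $\Phi=F\cup I\cup W$, coloured by $c$. By (F1), every $v\in Z\setminus I$ suggests $c(v)$, and in particular has a neighbour in $F$. So every vertex of $Z$ is within distance one of $\Phi$. Also, every vertex of $\Phi$ is within distance one of $Z$. As $Z$ is connected, $\Phi$ is connected in the third power of $G$, and we have a certificate. Its partial colouring agrees with $c$, and is defined on all of $Z\cup W$.

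Each $v\in W$ suggests a colour other than $c(v)$, and so has at least $\eta D/2$ neighbours of colour $c(v)$ in $F$. Since $v$ is not irregular, it has at least $D/4$ such neighbours in $Z$. Together with (F2), this shows that the partial colouring has at least
\[
N=\max\Bigl\{\frac{\theta|Z|}{2q},\frac{D|W|}{8}\Bigr\}
\]
monochromatic edges. On the other hand,
\[
\Lambda(|\Phi|)=O\bigl(n+\eta|Z|\log n+|W|\log n\bigr).
\]
By \eqref{eq:p} and (F3), the first two terms are $o(p\theta|Z|)$ and the third is $o(pD)|W|$. Hence $\Lambda(|\Phi|)=o(pN)$, contradicting $(*)$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $C=8(d+1)(d+2)+9$. If $p\ge(\log r)^Cp_j(r)$, then $p\ge\theta^{-4}r^{-j}$ for large $r$, so we may assume the conclusion of Lemma~\ref{lem:random}. Suppose that $K_p(n,r)$ has a proper colouring with $q=d+2-j$ colours, and let $m=q-1=d+1-j$.

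Let $\C B$ consist of the dirty cells of dimension less than $m$ and the rigid $m$-cells. By Lemmas~\ref{lem:dirty} and~\ref{lem:rigid}, $\C B$ is a symmetric union of $O(1)$ light families. Let $\Gamma$ be the complex of cells of dimension at most $m$ with no face in $\C B$. By Lemma~\ref{lem:avoid}, $\Gamma$ contains an $m$-tower. By Lemma~\ref{lem:extend}, it has a continuous odd map to $\R^m\setminus\{0\}$. This contradicts Proposition~\ref{prop:tower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
If $j=d$, there is only one colour, and $G$ is $\binom{r+d}{d}$-regular. Otherwise, put $q=d+1-j\ge2$ and $m=d-j$, and suppose that a $q$-colouring has no monochromatic subgraph of minimum degree at least $D$. By Lemmas~\ref{lem:dirty} and~\ref{lem:avoid}, the cells of dimension at most $m$ with no dirty face contain an $m$-tower. Lemma~\ref{lem:extend} and Proposition~\ref{prop:tower} give a contradiction as before.
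\end{proof}

\section{Lower bound for the critical thresholds}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\Delta=\binom{r+j}{j}$, and suppose that $p\Delta\le1-\eps$, where $0<\eps<1$. For each $i\le d-j$, give colour $i$ to the sets with least element $i$. The remaining sets induce a copy of $K_p(2r+j,r)$. We show that this graph is bipartite with high probability, so that $d+2-j$ colours suffice.

We first claim that, for odd $\ell$, the $\Delta$-regular graph $K(2r+j,r)$ has at most $\Delta^\ell$ closed walks of length $\ell$. Fix a vertex $A$, and let $f_\ell(B)$ count the walks of length $\ell$ from $A$ to $B$. Take $a\in A$ and $b\notin A$, let $g$ transpose $a$ and $b$, and put $u_\ell(B)=f_\ell(B)-f_\ell(gB)$. Then $u_\ell(gB)=-u_\ell(B)$, and $u_\ell$ vanishes on sets containing both or neither of $a$ and $b$. We have
\[
(-1)^\ell u_\ell(B)\ge0\qquad\text{whenever $a\in B$ and $b\notin B$.}
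\]
This is clear for $\ell=0$. It follows for all $\ell$ by induction, because $u_{\ell+1}(B)$ is the sum of $u_\ell$ over the neighbours of $B$, none of which contains $a$.

Every vertex can be reached from $A$ by successively exchanging an element of $A$ for an element outside $A$. Hence, for odd $\ell$, the function $f_\ell$ attains its minimum at $A$. So $f_\ell(A)\le\Delta^\ell/\binom{2r+j}{r}$, and summing over $A$ proves the claim.

Two sets with a common neighbour lie in a set of size $r+j$, so one is obtained from the other by replacing at most $j$ elements. An odd cycle therefore has length greater than $2r/j$. The expected number of odd cycles in $K_p(2r+j,r)$ is thus at most
\[
\sum_{\ell>2r/j}(p\Delta)^\ell\le\eps^{-1}(1-\eps)^{2r/j}=o(1),
\]
and the result follows from Markov's inequality.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{thm:main} falls short of a full solution to Problem~\ref{prob:main} in two respects. The first is the polylogarithmic gap between the two bounds on $p$. Most of it comes from Lemma~\ref{lem:avoid}, where each cell is replaced by a chain of polylogarithmic size that must avoid the light families entirely. We expect the lower bound to be the truth, so that $p_j(r)$ is a sharp threshold for every $j$, but we have not proved this.

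The second is that $d$ is fixed. The proof of the lower bound works for all $n$ when $j$ is fixed, so Lov\'asz's theorem always fails below $1/r$. In the upper bound, however, the replacement chains grow too quickly with $d$. It would be very interesting to know whether the threshold for Lov\'asz's theorem is still $r^{-1+o(1)}$ when $n=3r$, or indeed whenever $n$ is at most polynomial in $r$. A natural first step would be to prove Theorem~\ref{thm:det} for fixed $j$ with a constant $C$ that does not depend on $d$.

\end{document}
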